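\documentclass[12pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Gal}{Gal}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of Odoni's conjecture]{A short proof of Odoni's conjecture for number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a number field $K$ and a degree $d\geq 2$. Odoni predicted that some monic
polynomial of degree $d$ over $K$ has iterates whose Galois groups are the full
iterated wreath products of $S_d$. Benedetto and Juul proved this for most pairs
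$(K,d)$, and Specter for all of them. We give a short, elementary proof for all
$K$ and $d$, using a single explicit family of trinomials. These trinomials have
coefficients in $\ZZ$, so the integral form of the conjecture also holds in every degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a polynomial of degree $d\geq 2$ over a field $F$, write $f^n$ for its
$n$-th iterate, and let $x_0\in F$. When $f^n-x_0$ is separable, the sets
$\{x_0\},f^{-1}(x_0),\ldots,f^{-n}(x_0)$ are the levels of a rooted $d$-ary tree in
which the parent of $\beta$ is $f(\beta)$. The group $\Gal(F(f^{-n}(x_0))/F)$ acts
faithfully on this tree. It therefore embeds in the automorphism group of the tree,
which is the iterated wreath product $[S_d]^n$, of order
\begin{equation}\label{eq:order}
\big|[S_d]^n\big|=(d!)^{1+d+\cdots+d^{n-1}}.
\end{equation}
Odoni \cite{Odoni} proved that this embedding is an isomorphism for the generic monic
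polynomial in characteristic zero. He expected some specialization to keep that
property for all $n$ at once.

\begin{conjecture}[{Odoni \cite[Conjecture 7.5]{Odoni}}]\label{conj:odoni}
If $F$ is a Hilbertian field of characteristic zero and $d\geq 2$, then some monic
$f\in F[x]$ of degree $d$ satisfies $\Gal(F(f^{-n}(0))/F)\cong[S_d]^n$ for every $n$.
\end{conjecture}

Jones \cite[Conjecture 2.2]{JonesSurvey} records an integral form, in which $F=\QQ$
and $f$ must lie in $\ZZ[x]$.

The first quadratic examples over $\QQ$ are due to Odoni \cite{Odoni2} and Stoll
\cite{Stoll}; see \cite{Stoll2} for a recent simplification of the latter.
Looper \cite{Looper} proved the integral form in prime degrees, and obtained results
in composite degrees assuming Vojta's conjecture. Three independent papers followed in
2018, all allowing non-integral coefficients. Kadets \cite{Kadets} treated even
$d\geq 20$ over $\QQ$. Benedetto and Juul \cite[Theorem 1.2]{BJ} treated any number
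field $K$, provided that $d$ is even or that one of $d$ and $d-2$ is a nonsquare in $K$.
Specter \cite{Specter} treated all degrees over all number fields. For general
Hilbertian fields the conjecture is false, by work of Dittmann and Kadets \cite{DK}.

We prove the following statement. It contains the theorem of Benedetto and Juul,
with $x_0=0$ and with no hypothesis on $K$ or $d$.

\begin{theorem}\label{thm:main}
Let $d\geq 2$, let $K$ be a number field of discriminant $\Delta_K$, and put
$N=4d|\Delta_K|$. Choose any prime $p>d^6N^2$, and set
\[ A=d^2Np,\qquad f(x)=x^d+Ax^{d-1}-A\in\ZZ[x]. \]
Then $\Gal\big(K(f^{-n}(0))/K\big)\cong[S_d]^n$ for every $n\geq 0$.
\end{theorem}

Taking $K=\QQ$ gives the integral form of the conjecture. We know of no earlier
unconditional proof of that form in all degrees.

The proof has three ingredients: irreducibility of $f^n$, a transposition of its
roots, and primitivity of the Galois action on the children of a vertex. Primitivity
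is automatic in prime degree, and it is the obstacle in composite degree. Each of
\cite{BJ,Kadets,Specter} obtains it by following Newton polygons up the tree at an
auxiliary prime, and the polynomial must be designed around that prime. As a result,
\cite{BJ} uses different families for even and odd $d$, with parameters found by the
Chebotarev density theorem. In \cite{Specter} the family is selected using Bertrand's
postulate, and Hilbert's irreducibility theorem is needed when $3\leq d\leq 6$ or
$d\equiv 7\pmod 8$.

The new step here is Lemma~\ref{lem:primitive}: no auxiliary prime is needed if the
Eisenstein prime $p$ is large. If primitivity failed, a relative trace would be a
nonzero algebraic integer divisible by $p^{3/2}$ whose conjugates all have size $O(p)$.
This comparison, which is in the spirit of Runge's method, lets us use Looper's
trinomials in every degree. None of the three theorems just named is required, nor is
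any formula for the discriminant of a polynomial.

The other ingredients are adapted from earlier work, though we prove them in full.
The family $x^d+Ax^{d-1}-A$ comes from \cite{Looper}, as does the use of a sign and a
congruence to exclude squares from its critical orbit. The use of a strictly
preperiodic base point goes back to \cite{Odoni2,JonesDensity}. We follow
\cite{Specter} in making $A$ divisible by the primes ramified in $K$, in taking the
congruence modulo a power of $2$, and in letting inertia act on all roots of $f^n$ at
once. The equivalence relation in Section~\ref{section:criterion} is the one from the
classical proof of Jordan's theorem on primitive groups containing a transposition;
it also appears in \cite[Lemma 2.4]{BJ}.

Section~\ref{section:ramification} proves irreducibility and primitivity, and shows
which primes yield transpositions. Section~\ref{section:criterion} shows that the
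three ingredients force the Galois group to be $[S_d]^n$. In
Section~\ref{section:proof} we find the required primes and deduce
Theorem~\ref{thm:main}.

\section{Ramification and Intermediate Fields}\label{section:ramification}

Throughout, $d,K,N,p,A,f$ are as in Theorem~\ref{thm:main}, and $\Qbar\subset\CC$.
We use the following basic facts; see \cite[Chapters II and III]{Neukirch}.
Let $q$ be a prime, let $v$ be an extension to $\Qbar$ of the $q$-adic valuation
$v_q$, and let $M$ be a number field. Then $v(M^\times)=\frac1e\ZZ$ for a positive
integer $e\leq[M:\QQ]$, and $e=1$ if and only if the inertia group of $v$ fixes $M$
pointwise. We have $e=1$ if $q\nmid\Delta_M$, and in particular if $q\nmid d$ and $M$
is the $d$-th cyclotomic field.

Since $f(x)=x^{d-1}(x+A)-A$, we have $f(0)=f(-A)=-A$, and so
\begin{equation}\label{eq:orbit}
f^n(0)=-A\quad\text{for all } n\geq 1.
\end{equation}
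Also $f^n\equiv x^{d^n}\pmod p$ and $v_p(A)=1$. Thus $f^n$ is Eisenstein at $p$ for
$n\geq1$. It is therefore irreducible over $\QQ$, and its roots are algebraic integers
of valuation $d^{-n}$ under every extension of $v_p$. We begin by locating these
roots in $\CC$.

\begin{lemma}\label{lem:size}
For $n\geq 0$, every $\beta\in f^{-n}(0)$ satisfies $|\beta|\leq 4$ or $|\beta+A|\leq 4$.
\end{lemma}

\begin{proof}
This is clear for $n=0$. If it holds for $f(\beta)$, then
\[ |\beta|^{d-1}|\beta+A|=|f(\beta)+A|\leq A+4\leq 2A. \]
One of $|\beta|$ and $|\beta+A|$ is at least $A/2$. If both exceeded $4$, the left
side would therefore exceed $2A$.
\end{proof}

\begin{lemma}\label{lem:primitive}
Let $n\geq 1$, let $\beta\in f^{-n}(0)$, and let $\alpha=f(\beta)$. Then no field lies
strictly between $\QQ(\alpha)$ and $\QQ(\beta)$.
\end{lemma}

\begin{proof}
Suppose that $M$ does, so that $k=[\QQ(\beta):M]$ satisfies $1<k<d$. Let
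$\beta_1,\ldots,\beta_k\in f^{-1}(\alpha)$ be the conjugates of $\beta$ over $M$, and put
\[ u_i=\beta_i+\frac Ad,\qquad \theta=u_1+\cdots+u_k. \]
Being the trace of $\beta+A/d$, the number $\theta$ is an algebraic integer of $M$.

\textbf{Step 1}. We show that $\theta\neq0$ and that every conjugate of $\theta$ over
$\QQ$ has absolute value less than $p^{3/2}$.

By Lemma~\ref{lem:size}, the distance from $\beta_1+\cdots+\beta_k$ to $A\ZZ$ is at
most $4k<A/d$. The distance from $-kA/d$ to $A\ZZ$ is at least $A/d$, because $0<k<d$.
Hence $\theta\neq 0$. By the same lemma, every conjugate of $u_i$ has absolute value at
most $A-A/d+4\leq A$. The conjugates of $\theta$ are thus bounded by
$kA<d^3Np<p^{3/2}$.

\textbf{Step 2}. We show that $v(\theta)\geq 3/2$ for every extension $v$ of $v_p$.

Put $\eps=d^{-n}\leq 1/2$, so that $v(u_i)=v(\beta_i)=\eps$. The binomial expansion of
$u_i^d$ begins with $\beta_i^d+A\beta_i^{d-1}=\alpha+A$, which does not depend on $i$.
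Each remaining term has valuation at least $2+(d-2)\eps$, and hence so does
$u_i^d-u_1^d$. Dividing by $u_1^d$ gives
\[ \sum_{\zeta^d=1}v\Big(\frac{u_i}{u_1}-\zeta\Big)
   =v\Big(\frac{u_i^d}{u_1^d}-1\Big)\geq 2-2\eps. \]
The summands on the left are nonnegative. At most one is positive, since $p\nmid d$
makes the $d$-th roots of unity distinct in the residue field. So
$v(u_i-\zeta_iu_1)\geq 2-\eps$ for some $d$-th root of unity $\zeta_i$. Summing over
$i$, we obtain
\[ v(\theta-zu_1)\geq 2-\eps\geq\frac32,\qquad\text{where } z=\zeta_1+\cdots+\zeta_k. \]
If $v(\theta)<3/2$, it follows that $z\neq0$ and $v(\theta)=v(z)+\eps$. Here
$v(z)\in\ZZ$, because $z$ lies in the $d$-th cyclotomic field. Then $v(\theta)$ has
denominator $d^n$, which is impossible since $[M:\QQ]=d^n/k<d^n$.

By the two steps, $\theta^2/p^3$ is a nonzero algebraic integer whose conjugates all
have absolute value less than $1$. Its norm is then a nonzero integer of absolute value
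less than $1$, a contradiction.
\end{proof}

Transpositions will come from the nonzero critical point of $f$. We have
\[ f'(x)=dx^{d-2}(x-\gamma),\qquad\text{where }\gamma=-\frac{(d-1)A}{d}=-(d-1)dNp. \]

\begin{lemma}\label{lem:transposition}
Let $n\geq 1$, let $\ell\nmid A$ be a prime for which $v_\ell(f^n(\gamma))$ is odd, and
let $v$ extend $v_\ell$ to $\Qbar$. Then some element of the inertia group of $v$ acts
on $f^{-n}(0)$ as a transposition.
\end{lemma}

\begin{proof}
We first work in $\Fbar_\ell$, where $d\neq0$ and $f^n(\gamma)=0$. By \eqref{eq:orbit},
a forward orbit in $\Fbar_\ell$ visits $0$ at most once. So if $r\in\Fbar_\ell$ is a
root of $f^n$, then $f^i(r)\neq 0$ for $0\leq i<n$. Moreover $f^i(r)\neq\gamma$ for
$i\geq 1$, as otherwise $f^{n+i}(r)=0$. Hence the only factor of
\[ (f^n)'(x)=d^n\prod_{i=0}^{n-1}f^i(x)^{d-2}\big(f^i(x)-\gamma\big) \]
that can vanish at $r$ is $x-\gamma$. Modulo $\ell$, then, $\gamma$ is a root of $f^n$
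of multiplicity exactly two, and all other roots are simple.

Let $\beta,\beta'\in f^{-n}(0)$ be the two roots that reduce to $\gamma$ at $v$. Since
$(f^n)'(\gamma)=0$ in $\ZZ$, we may write
\[ f^n(x)=f^n(\gamma)+(x-\gamma)^2Q(x),\qquad Q\in\ZZ[x], \]
and $\ell\nmid Q(\gamma)$ by the previous paragraph. Setting $x=\beta$ gives
$2v(\beta-\gamma)=v_\ell(f^n(\gamma))$, so $v(\beta-\gamma)\notin\ZZ$. Some element of
the inertia group therefore moves $\beta$. As it preserves residue classes, it
exchanges $\beta$ with $\beta'$ and fixes the other roots.
\end{proof}

\section{A Criterion for Maximal Arboreal Galois Groups}\label{section:criterion}

The following criterion is a variant of \cite[Lemma 2.1]{Specter}. Its first two
conditions involve only the ground field $\QQ$.

\begin{theorem}\label{thm:criterion}
Let $g\in\QQ[x]$ have degree $d$, and let $L$ be the Galois closure of $K$ over $\QQ$.
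Assume that for every $n\geq 1$,
\begin{enumerate}
\item $g^n$ is irreducible over $\QQ$;
\item for $\beta\in g^{-n}(0)$, no field lies strictly between $\QQ(g(\beta))$ and $\QQ(\beta)$;
\item some element of $\Gal(\Qbar/L)$ acts on $g^{-n}(0)$ as a transposition.
\end{enumerate}
Then $\Gal\big(K(g^{-n}(0))/K\big)\cong[S_d]^n$ for every $n\geq 0$.
\end{theorem}

\begin{proof}
Write $R_n=g^{-n}(0)$ and $G=\Gal(\Qbar/\QQ)$, and let $H$ be the normal subgroup
$\Gal(\Qbar/L)$. Fix $n\geq1$. By (1), $G$ is transitive on $R_n$, and the map
$g\colon R_n\to R_{n-1}$ has $d^{n-1}$ fibers, each of size $d$. By (3), some
$\tau\in H$ acts on $R_n$ as a transposition $(\beta\ \beta')$. The points $\beta$ and
$\beta'$ lie in the same fiber $g^{-1}(\alpha)$, since otherwise $\tau$ would exchange
two whole fibers.

For $x,y\in R_n$ in a common fiber, write $x\sim y$ if $x=y$ or if some element of $H$
acts on $R_n$ as $(x\ y)$. This is an equivalence relation, because
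$(x\ y)(y\ z)(x\ y)=(x\ z)$ for distinct $x,y,z$. Since $H$ is normal, $G$ permutes the
equivalence classes. If $B\subseteq g^{-1}(\alpha)$ is the class of $\beta$, the
stabilizers of $\beta$, $B$, and $\alpha$ therefore satisfy
\[ G_\beta\subseteq G_B\subseteq G_\alpha. \]
The first inclusion is strict, as $\tau\in G_B$. By (2) and the Galois correspondence,
$G_B=G_\alpha$. Now $G_\alpha$ is transitive on $g^{-1}(\alpha)$, because $G$ is
transitive on $R_n$ and any element carrying $\beta$ into $g^{-1}(\alpha)$ fixes
$\alpha$. Hence $B=g^{-1}(\alpha)$, and by transitivity every fiber is a single class.

It follows that $H$ induces all $(d!)^{d^{n-1}}$ permutations of $R_n$ that preserve
each fiber. An element of $H$ inducing such a permutation fixes $R_{n-1}$ pointwise, so
$[L(R_n):L(R_{n-1})]\geq(d!)^{d^{n-1}}$. Multiplying over the levels gives
\[ [K(R_n):K]\geq[L(R_n):L]\geq(d!)^{1+d+\cdots+d^{n-1}}. \]
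By \eqref{eq:order}, the embedding of $\Gal(K(R_n)/K)$ in $[S_d]^n$ is onto.
\end{proof}

\section{Proof of Odoni's Conjecture for all $d$}\label{section:proof}

It remains to supply the primes required by Lemma~\ref{lem:transposition}.

\begin{lemma}\label{lem:oddprime}
For every $n\geq 1$, there is a prime $\ell\nmid A$ for which $v_\ell(f^n(\gamma))$ is odd.
\end{lemma}

\begin{proof}
Put $a_n=f^n(\gamma)/A$, so that
\[ a_1=\frac{\gamma^{d-1}}{d}-1,\qquad a_{n+1}=(Aa_n)^{d-1}(a_n+1)-1. \]
Since $dNp$ divides $\gamma$, each $a_n$ is an integer congruent to $-1$ modulo $Np$.
In particular, $a_n$ is prime to $A$ and $a_n\equiv 3\pmod 4$. We need only show that
$|a_n|$ is not a square, and the last congruence does so whenever $a_n>0$.

By the recursion, $a_n>0$ implies $a_{n+1}>0$. If $d$ is odd, then $a_1>0$. If $d$ is
even, then $a_1<-1$, and so $a_2>0$. This leaves only $a_1$ for even $d$, where
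\[ |a_1|=1+Cp^{d-1},\qquad 0<C=\frac{\big((d-1)dN\big)^{d-1}}{d}<p^{d-1}-2. \]
Suppose $|a_1|=y^2$ with $y\geq2$. The odd prime power $p^{d-1}$ divides $(y-1)(y+1)$,
hence one of the two factors. Thus $y\geq p^{d-1}-1$, and
\[ Cp^{d-1}=y^2-1\geq (p^{d-1}-2)p^{d-1}, \]
contrary to the bound on $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:criterion} with $g=f$. Condition (1) holds because $f^n$ is
Eisenstein, and condition (2) is Lemma~\ref{lem:primitive}. By
Lemmas~\ref{lem:oddprime} and~\ref{lem:transposition}, an element of an inertia group
above some prime $\ell\nmid A$ acts on $f^{-n}(0)$ as a transposition. Since
$\Delta_K$ divides $A$, this element fixes every conjugate field of $K$ pointwise. It
therefore fixes the Galois closure $L$, which gives condition (3).
\end{proof}

\end{document}
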